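# Stability on categorical resolutions of curves: a short proof by tilting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vilches constructed Bridgeland stability conditions on a categorical resolution of any reduced projective curve, and proved that they have proper good moduli spaces. We give a short proof of his theorem for the same category, heart and parameters. An explicit two-term complex identifies the heart with a category of coherent modules, and minus the real part of an integral central charge with the Euler characteristic. The proof also shows that all the moduli spaces are projective.

## 1. Introduction

### The setting

We work over $\mathbb C$, with right modules. Let $C$ be a reduced projective curve with singular points $q_1,\dots,q_m$. Let $\rho\colon X\to C$ be its normalization, with components $X_1,\dots,X_n$. Since $\rho$ is finite, we omit $\rho_*$ from the notation.

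Let $T\subset C$ be a *non-rational locus* supported on $\{q_1,\dots,q_m\}$, and put $S=\rho^{-1}(T)$. This means that $T$ and $S$ have the same ideal sheaf, so there is an exact sequence
$$0\to\mathcal O_C\to\mathcal O_X\oplus\mathcal O_T\to\mathcal O_S\to0.\tag{1}$$
Let $I$ be the nilradical of $\mathcal O_T$, put $J=I\mathcal O_S$, and fix $e\ge1$ with $I^e=0$. With the convention $I^a=\mathcal O_T$ for $a\le0$, set
$$A=\big(I^{j-j'}/I^{j}\big)_{1\le j,j'\le e},\qquad N=(J^{e-1},\dots,J,\mathcal O_S),\qquad \mathcal R=\begin{pmatrix}\mathcal O_X&N\\0&A\end{pmatrix}.$$
The matrix algebra $A$ is the Auslander algebra of [KL, §5], and it acts on the row $N$ by matrix multiplication.

A coherent $\mathcal R$-module is a triple $E=(F,M,\phi)$, where $F\in\operatorname{Coh}X$, $M$ is a finite-dimensional $A$-module, and $\phi\colon F\otimes_{\mathcal O_X}N\to M$ is $A$-linear. Let $\epsilon_{ij}\in A$ be the $j$-th diagonal idempotent at $q_i$. Write $M_{ij}=M\epsilon_{ij}$ and
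$$\operatorname{rk}_kE=\operatorname{rk}F|_{X_k},\qquad \deg_kE=\deg F|_{X_k},\qquad \ell_{ij}(E)=\dim M_{ij}.$$
We write $D$ for the derived category of quasi-coherent modules and $D^b$ for its bounded coherent part.

Let $\mathscr T$ be the class of modules with $\phi$ surjective, and $\mathscr F$ the class with $F=0$. Note that $\mathscr T\cap\mathscr F=0$. Put
$$\mathcal C=\{E\in D^b(\mathcal R): H^{-1}E\in\mathscr F,\ H^0E\in\mathscr T,\ H^aE=0\text{ otherwise}\}.$$

Let $\Theta$ be the set of real linear forms
$$\theta=\sum_k\gamma_k\deg_k-\sum_k\beta_k\operatorname{rk}_k-\sum_{i,j}\delta_{ij}\ell_{ij}$$
such that
$$\gamma_k>0,\qquad\delta_{ij}>0,\qquad \gamma_k>\sum_j\delta_{ij}\dim\big(N_{ij}\otimes\mathbb C(x)\big)\quad\text{for }x\in X_k\cap\rho^{-1}(q_i).\tag{2}$$
Then $\Omega=\mathbb R_{>0}^n\times\Theta$ is a nonempty open convex cone in $\mathbb R^{3n+me}$. For $(\alpha,\theta)\in\Omega$ put
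$$\operatorname{rk}_\alpha=\sum_k\alpha_k\operatorname{rk}_k,\qquad Z=-\theta+\sqrt{-1}\,\operatorname{rk}_\alpha .$$
These are the category, heart, region and central charges of [V, §§4–5].

**Theorem.**

1. *$D(\mathcal R)$ is a categorical resolution of $C$. That is, it is smooth, cocomplete and compactly generated, with compact objects $D^b(\mathcal R)$, and there are adjoint functors $\pi^*\colon D(C)\rightleftarrows D(\mathcal R):\pi_*$ that commute with direct sums and satisfy $\pi_*\pi^*\cong\mathrm{id}$ and $\pi_*D^b(\mathcal R)\subset D^b(C)$.*
2. *The functions $\deg_k,\operatorname{rk}_k,\ell_{ij}$ give an isomorphism $K^{\rm num}(\mathcal R)\cong\mathbb Z^{2n+me}$.*
3. *$\mathcal C$ is the heart of a bounded t-structure. For every point of $\Omega$, the pair $\sigma=(\mathcal C,Z)$ is a Bridgeland stability condition with the support property on $K^{\rm num}(\mathcal R)$.*
4. *For every such $\sigma$ and every $v\in K^{\rm num}(\mathcal R)$, the stack $\mathfrak M_\sigma(v)$ of $\sigma$-semistable objects of $\mathcal C$ of class $v$ is algebraic of finite type and has a projective good moduli space.*

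### Previous work, and what is new

With "proper" in place of "projective", this is Vilches's theorem [V, Theorem 1.1]. His is the only proof I know. He obtains projectivity in certain cases for a curve with one node, cusp or tacnode. For nodal curves, the spaces are closely related to the moduli of generalized parabolic bundles [Bh].

The proof in [V] refers to Kuznetsov–Lunts [KL] for the technical details of part 1. It proves part 3 for rational parameters, and reaches real parameters by deforming stability conditions. For part 4 it embeds $D^b(\mathcal R)$ in the derived category of a smooth projective variety by a theorem of Orlov. It then uses Lieblich's stack of complexes and base change for semiorthogonal decompositions and t-structures. Finally it checks boundedness, deduces generic flatness from a theorem on recollements, and applies the existence theorem of [AHH].

Two recent general results concern individual steps of such arguments. Evangelatos–Haiden [EH] prove the support property for glued stability conditions under phase bounds. Halpern-Leistner–Robotis [HR] derive proper good moduli spaces from a mass–Hom inequality. We use neither.

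The new ingredient is Proposition 2. For integral $\theta$, condition (2) says exactly that a bundle of ranks $\gamma_k-1$ surjects onto $\bigoplus N_{ij}^{\oplus\delta_{ij}}$. Such a surjection yields an equivalence $\mathcal C\simeq\operatorname{Coh}\mathcal B$, for a coherent $\mathcal O_C$-algebra $\mathcal B$, under which $\theta$ becomes $\chi$.

After that, one elementary estimate (Lemma 3) gives Harder–Narasimhan filtrations, the support property and the reduction of part 4 to integral $\theta$. The moduli stack is then a quotient of an open subset of a Quot scheme. None of the machinery just listed for parts 3 and 4 is needed, and projectivity follows for all $C$, $\sigma$ and $v$.

Describing a tilted heart by a local projective generator is an idea of Van den Bergh [VdB]. Yoshioka [Y] combined it with Simpson's moduli of modules [Si] to study perverse coherent sheaves. The GIT argument in §5 is Simpson's (see also [HL, §4.4]). It is short on a curve, so we give it in full. We use no result of [V].

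### Facts used without proof

Besides textbook material on derived categories, Serre duality, regularity and Quot schemes, we use the following.

* **(F1)** A proper dg category with a semiorthogonal decomposition into smooth components is smooth ([LS, Theorem 3.24] with [TV, Lemma 2.8]). The derived categories of smooth projective varieties, and of finite-dimensional $\mathbb C$-algebras of finite global dimension, are smooth.
* **(F2)** Let $Y$ be of finite type. An object of $D^b(C\times Y)$ whose derived fibres over closed points of $Y$ are sheaves is a $Y$-flat sheaf [Hu, Lemma 3.31].
* **(F3)** A point $V\otimes H\twoheadrightarrow K$ of a Grassmannian is $\mathrm{SL}(V)$-semistable if and only if $\dim V'\cdot\dim K\le\dim V\cdot\dim\operatorname{im}(V'\otimes H)$ for all subspaces $V'\subset V$ [Si, Proposition 1.14]. For an invariant closed subscheme $Q$, the projective GIT quotient is a good moduli space of $[Q^{ss}/\mathrm{GL}(V)]$ [Al, §13].

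## 2. The resolution: parts 1 and 2

Put $P_{ij}=\epsilon_{ij}A$. The following lemma goes back to Auslander (see [KL]).

**Lemma 1.** *The algebra $A$ has finite global dimension, and the numbers $\dim M_{ij}$ identify $K_0(A)$ with $\mathbb Z^{me}$.*

*Proof.* Evaluation at $q_i$ maps $A$ onto the upper triangular complex matrices. Let $\Delta_{is}$ be the module of complex row vectors vanishing in positions $<s$.

Filter $P_{ij}$ by the submodules of rows with all entries in $I^{j-s}/I^j$, for $0\le s\le j$. The $s$-th quotient is a direct sum of copies of $\Delta_{is}$, with exactly one copy when $s=j$. By induction on $j$, each $\Delta_{ij}$ has finite projective dimension. Hence so do the one-dimensional modules $\Delta_{ij}/\Delta_{i,j+1}$. These exhaust the composition factors of $A$, so they are all the simple modules. ∎

Regard $A$-modules as $\mathcal R$-modules with $F=0$. For a vector bundle $V$ on $X$, put $\widehat V=(V,V\otimes N,\mathrm{id})$. The modules $\widehat V$ and $P_{ij}$ are locally projective, and
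$$\mathcal Hom_{\mathcal R}(\widehat V,E)=F\otimes V^\vee,\qquad \mathcal Hom_{\mathcal R}(P_{ij},E)=M_{ij}.\tag{3}$$

They generate $D^b(\mathcal R)$ as a triangulated category. Indeed, given a module $E$, take a locally free resolution $0\to V_1\to V_0\to F\to0$. The cohomology modules of the cone of $[\widehat V_1\to\widehat V_0]\to E$ are $A$-modules, and Lemma 1 applies to them.

By (3), the $\widehat V$ and $P_{ij}$ are compact generators of $D(\mathcal R)$. So the compact objects form $D^b(\mathcal R)$. Again by (3), this category is proper, the $P_{ij}$ generate a copy of $D^b(A)$, the $\widehat V$ generate a copy of $D^b(X)$, and $R\mathrm{Hom}(\widehat V,P_{ij})=0$. It is therefore smooth by (F1).

**Proof of part 2.** By (3), $\chi(\widehat V,E)=\chi(F\otimes V^\vee)$ and $\chi(P_{ij},E)=\ell_{ij}(E)$. The classes of the $\widehat V$ and $P_{ij}$ span $K_0(\mathcal R)$. So, by Riemann–Roch, a class is numerically trivial exactly when all $\deg_k,\operatorname{rk}_k,\ell_{ij}$ vanish on it. The modules $(F,0,0)$ and $(0,M,0)$ show that the resulting map to $\mathbb Z^{2n+me}$ is onto. ∎

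### Two-term complexes

Take a vector bundle $W$ on $X$, integers $\delta_{ij}\ge0$, and an $\mathcal O_X$-linear map $u\colon W\to\bigoplus N_{ij}^{\oplus\delta_{ij}}$. By (3), $u$ defines a complex
$$P=\Big[\bigoplus P_{ij}^{\oplus\delta_{ij}}\longrightarrow\widehat{W^\vee}\Big]$$
in degrees $-1,0$. Put $\Psi=\mathcal Hom^\bullet_{\mathcal R}(P,-)$. For a module $E$,
$$\Psi(E)=\Big[F\otimes W\xrightarrow{\ \psi_E\ }\bigoplus M_{ij}^{\oplus\delta_{ij}}\Big],\qquad\psi_E=\phi\circ(1\otimes u),\tag{4}$$
in degrees $0,1$.

Suppose that a coherent $\mathcal O_C$-algebra $\mathcal B$ acts on $P$ by chain endomorphisms. Then $\Psi\colon D(\mathcal R)\to D(\mathcal B)$ preserves $D^b$ and direct sums, and it has the left adjoint $-\otimes^L_{\mathcal B}P$. Moreover:

$(*)$ *If $\mathcal B\to\Psi(P)$ is a quasi-isomorphism, then the unit of this adjunction is an isomorphism.*

Indeed, the terms of $P$ are coherent and locally projective, so $\Psi(G\otimes^L_{\mathcal B}P)=G\otimes^L_{\mathcal B}\Psi(P)$.

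**Proof of part 1.** It remains to construct the functors. Take $\mathcal B=\mathcal O_C$, and let $u$ be the restriction $\mathcal O_X\to\mathcal O_S=\bigoplus_iN_{ie}$. Then
$$\Psi(P)=[\mathcal O_X\oplus\mathcal O_T\to\mathcal O_S],$$
so $(*)$ applies by (1). Set $\pi_*=\Psi$ and $\pi^*=-\otimes^L_{\mathcal O_C}P$. ∎

## 3. The heart is a module category

Fix a very ample line bundle $\mathcal O(1)$ on $C$, and let $h_k>0$ be its degree on $X_k$. Call $\theta$ *integral* if all $\beta_k,\gamma_k,\delta_{ij}$ are integers.

**Proposition 2.** *Let $\theta\in\Theta$ be integral. There are a coherent $\mathcal O_C$-algebra $\mathcal B$ and an equivalence $\Psi\colon D^b(\mathcal R)\to D^b(\mathcal B)$ that identifies $\mathcal C$ with $\operatorname{Coh}\mathcal B$ and satisfies*
$$\chi\big(\Psi(E)(s)\big)=\theta(E)+s\sum_k\gamma_kh_k\operatorname{rk}_kE.\tag{5}$$
*In particular, $\mathcal C$ is the heart of a bounded t-structure and is noetherian.*

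*Proof.* By (2), each stalk on $X_k$ of the finite-length sheaf $\bigoplus N_{ij}^{\oplus\delta_{ij}}$ is generated by $\gamma_k-1$ elements. So there is a surjection
$$u\colon\ W=L\oplus\bigoplus_k\mathcal O_{X_k}^{\oplus(\gamma_k-1)}\twoheadrightarrow\bigoplus N_{ij}^{\oplus\delta_{ij}},\qquad u|_L=0,$$
where $L$ is any line bundle on $X$. Choose the degrees of $L$ so that $\chi(W|_{X_k})=-\beta_k$, and form $P$ and $\Psi$ from $u$. Then (5) follows from (4) and Riemann–Roch.

Let $E$ be a quasi-coherent module. Since $u$ is onto and all $\delta_{ij}>0$, the map $\psi_E$ is surjective exactly when $\phi$ is. Since $\ker\psi_E\supset F\otimes L$, the map $\psi_E$ is injective exactly when $F=0$.

For a complex $E$, (4) gives exact sequences
$$0\to\operatorname{coker}\psi_{H^{a-1}E}\to H^a\Psi(E)\to\ker\psi_{H^aE}\to0 .$$
Therefore
$$H^a\Psi(E)=0\iff H^{a-1}E\in\mathscr T\ \text{ and }\ H^aE\in\mathscr F.\tag{6}$$
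Since $\mathscr T\cap\mathscr F=0$, it follows that $E$ is zero if $\Psi(E)$ is zero, and bounded if $\Psi(E)$ is bounded. It also follows that $E\in D^b(\mathcal R)$ lies in $\mathcal C$ exactly when $\Psi(E)$ is concentrated in degree $0$.

Now $P\in\mathcal C$, because $H^{-1}P$ is an $A$-module and $H^0P$ is a quotient of $\widehat{W^\vee}$. So $\Psi(P)$ has cohomology only in degree $0$. It has no terms in negative degrees, by (3). Hence $(*)$ applies to the sheaf $\mathcal B$ of all chain endomorphisms of $P$.

The unit is thus an isomorphism, so $\Psi$ kills the cone of the counit, and that cone is zero. Hence $\Psi\colon D(\mathcal R)\to D(\mathcal B)$ is an equivalence. Its inverse $-\otimes^L_{\mathcal B}P$ sends $D^b(\mathcal B)$ to complexes with coherent cohomology, and these are bounded by (6). ∎

## 4. Stability: part 3

Fix any real $(\alpha,\theta)\in\Omega$ and a norm on $K^{\rm num}(\mathcal R)\otimes\mathbb R$. Put $\operatorname{rk}=\sum_k\operatorname{rk}_k$. In this section, subobjects and quotients are taken in $\mathcal C$.

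The functor $E\mapsto F$ sends $\mathcal C$ to $\operatorname{Coh}X$, so it is exact on $\mathcal C$, and $\operatorname{rk}_k\ge0$ there. Call $E\in\mathcal C$ *torsion* if $\operatorname{rk}E=0$, and *pure* if it has no nonzero torsion subobject.

**Torsion objects.** Let $E\neq0$ be torsion. For every integral $\theta'\in\Theta$, formula (5) shows that $\theta'(E)$ is the length of a nonzero sheaf. So $[E]\ne0$, and by scaling and density $\theta'(E)\ge0$ for all $\theta'\in\Theta$. Choose $\varepsilon>0$ such that $\Theta$ contains the closed $\varepsilon$-ball about $\theta$ in the dual norm. Then
$$\theta(E)\ge\varepsilon\|E\|>0.\tag{7}$$
Hence $Z$ is a stability function on $\mathcal C$. Its phases are ordered by the slope $\mu=\theta/\operatorname{rk}_\alpha\in(-\infty,+\infty]$.

**Pure objects.** Let $E$ be pure. Its torsion subobject $H^{-1}(E)[1]$ vanishes, so $E=(F,M,\phi)\in\mathscr T$. As in [V], attach to a subsheaf $F'\subset F$ the submodule
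$$E_{F'}=\big(F',\phi(F'\otimes N),\phi\big).$$
Both it and the quotient module lie in $\mathscr T$, so it is a subobject in $\mathcal C$. Taking for $F'$ the torsion of $F$ shows that $F$ is locally free. Since $\phi$ is onto,
$$0\le\ell_{ij}(E)\le\dim N\cdot\operatorname{rk}E,\qquad\text{and so}\qquad\theta(E)=\sum_k\gamma_k\deg_kE+O(\operatorname{rk}E).\tag{8}$$
The implied constant is uniform for $\theta$ in a compact set.

**Lemma 3.** *For each compact $U\subset\Theta$ there is a constant $c$ with the following property. Let $E$ be pure, $t\ge0$ and $\theta_1,\theta_2\in U$. Suppose that $\theta_1(E')\le t$ for all $E'\subset E$, and that $\theta_2(E)\ge-t$. Then*
$$\|E\|\le c\,(t+\operatorname{rk}E).$$

*Proof.* On $U$, the $\gamma_k$ are bounded away from $0$ and $\infty$. Apply the first hypothesis and (8) to $E_{F'}$ with $F'=F|_{X_k}$. This bounds each $\deg_kE$ above by a constant times $t+\operatorname{rk}E$. Given these upper bounds, the second hypothesis and (8) bound each $-\deg_kE$ in the same way. The $\ell_{ij}(E)$ are bounded by (8). ∎

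**Harder–Narasimhan (HN) filtrations.** Since $\mathcal C$ is noetherian, every object has a maximal torsion subobject, and the quotient is pure. So it suffices to treat a pure $E\ne0$.

The degrees of subsheaves of $F$ are bounded above. By (8), there is therefore a $t\ge|\theta(E)|$ with $\theta(E')\le t$ for all $E'\subset E$. If $\mu(E')\ge\mu(E)$, then $\theta(E')\ge-|\theta(E)|$. By Lemma 3, such subobjects $E'$ have only finitely many classes.

Thus some subobject has maximal slope. Choose one, $E_1$, that is maximal under inclusion. It is semistable, and every nonzero subobject of $E/E_1$ has slope less than $\mu(E_1)$. In particular $E/E_1$ is pure, and we conclude by induction on the rank.

**Support property.** A semistable $E$ of positive rank is pure, and its subobjects satisfy
$$\theta(E')\le\mu(E)\operatorname{rk}_\alpha E'\le|\theta(E)|.$$
Lemma 3 with $t=|\theta(E)|$ gives $\|E\|\le c'|Z(E)|$, with $c'$ independent of $E$. For torsion objects such a bound is (7). This proves part 3. ∎

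The same estimate reduces the moduli problem to integral parameters.

**Lemma 4.** *Let $v$ be the class of a nonzero object of $\mathcal C$. There is an integral $\theta'\in\Theta$ such that, for every $\alpha'$, the parameters $(\alpha,\theta)$ and $(\alpha',\theta')$ have the same semistable objects of class $v$ in $\mathcal C$.*

*Proof.* Torsion objects are always semistable, so assume $\operatorname{rk}v>0$. Replacing $\theta$ by $\theta-\mu(v)\operatorname{rk}_\alpha\in\Theta$ shifts all slopes by a constant. So we may assume $\theta(v)=0$. For any form in $\Theta\cap v^\perp$, an object of class $v$ is semistable exactly when the form is $\le0$ on all its subobjects. This condition does not involve $\alpha$.

Let $U$ be a compact neighbourhood of $\theta$ in $\Theta\cap v^\perp$, and let $c$ be given by Lemma 3. Let $\Sigma$ be the finite set of classes of norm at most $c\operatorname{rk}v$. Choose a rational $\theta'\in U$ that has the same sign ($+$, $0$ or $-$) as $\theta$ on each element of $\Sigma$. Any rational point close enough to $\theta$ in the smallest rational subspace containing $\theta$ will do.

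Write $\{\theta_1,\theta_2\}=\{\theta,\theta'\}$ in either order. Suppose that $E$ is $\theta_1$-semistable of class $v$, and that $\theta_2(E')>0$ for some $E'\subset E$. Lemma 3, applied to $E'$ with $t=0$, gives $[E']\in\Sigma$. Then $\theta_1(E')>0$, a contradiction. Finally, scale $\theta'$ to make it integral. ∎

## 5. Moduli: part 4

As usual, it suffices to define the stack on affine $\mathbb C$-schemes $Y$ of finite type. Let $\mathcal R_Y$ be the pullback of $\mathcal R$ to $C\times Y$. The base change of $D^b(\mathcal R)$ to $Y$ is the category of perfect complexes of $\mathcal R_Y$-modules. The groupoid $\mathfrak M_\sigma(v)(Y)$ consists of those perfect complexes $\mathcal E$ whose derived fibres $\mathcal E_y$ at closed points are $\sigma$-semistable objects of $\mathcal C$ of class $v$.

### Reduction to modules

We may assume that $v$ is the class of a nonzero object of $\mathcal C$. By Lemma 4, we may also assume that $\theta$ is integral and $\alpha_k=\gamma_kh_k$. Take $\mathcal B$ and $\Psi$ from Proposition 2.

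For $G\in\operatorname{Coh}\mathcal B$, write
$$p_G(s)=\chi(G(s))=r(G)s+\chi(G).$$
By (5), $\Psi$ turns $\sigma$-semistability into semistability of $\mathcal B$-modules for the slope $\mu(G)=\chi(G)/r(G)$. In particular, this slope has HN filtrations. The class $v$ determines a Hilbert polynomial $p$.

The proof of Proposition 2 applies unchanged to the pullback of $P$ to $C\times Y$. It gives equivalences $D^b(\mathcal R_Y)\simeq D^b(\mathcal B_Y)$, and $\Psi$ commutes with derived base change by (4). By (F2), complexes with fibres in $\mathcal C$ correspond to $Y$-flat coherent $\mathcal B_Y$-modules.

Such complexes $\mathcal E$ are automatically perfect. Indeed, it suffices to check that $R\mathrm{Hom}(\mathcal E,K)$ is bounded for each simple module $K$. But $K$ lives on a closed fibre $C\times\{y\}$, and $R\mathrm{Hom}(\mathcal E,K)=R\mathrm{Hom}(\mathcal E_y,K)$ is bounded because $D^b(\mathcal R)$ is proper.

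The numbers $\chi(\widehat V,\mathcal E_y)$ and $\chi(P_{ij},\mathcal E_y)$ are locally constant in $y$, and hence so is the class $[\mathcal E_y]$. Thus $\mathfrak M_\sigma(v)$ is an open and closed substack of the stack $\mathfrak N(p)$ of flat families of semistable $\mathcal B$-modules with Hilbert polynomial $p$. Part 4 therefore follows from the next proposition.

**Proposition 5.** *The stack $\mathfrak N(p)$ is algebraic of finite type and has a projective good moduli space.*

*Proof.* **Step 1: a bound on sections.** Let $\omega_C$ be the dualizing sheaf. The $\mathcal B$-module $\omega_{\mathcal B}=\mathcal Hom_{\mathcal O_C}(\mathcal B,\omega_C)$ is torsion-free over $\mathcal O_C$. Put $b=h^0(\omega_{\mathcal B})$. We claim that every semistable $G$ with $r(G)>0$ satisfies
$$H^1(G)=0\ \text{ if }\mu(G)>b,\qquad\text{and}\qquad h^0(G)\le r(G)\max\{\mu(G),\,b+1\}.\tag{9}$$

If $H^1(G)\ne0$, Serre duality gives a nonzero map $G\to\omega_C$, and hence a nonzero $\mathcal B$-linear map $G\to\omega_{\mathcal B}$. Its image has $r\ge1$ and $\chi\le b$, so $\mu(G)\le b$. This proves the first assertion, and also the second when $\mu(G)>b$.

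Twisting by $\mathcal O(1)$ preserves semistability, raises $\mu$ by one and does not decrease $h^0$. If $\mu(G)\le b$, twist until the slope lies in $(b,b+1]$. This proves (9).

**Step 2: the Quot scheme.** Write $p(s)=rs+d$. After twisting, we may assume that either $r=0$ or $\mu_0:=d/r>b+1$. Every semistable $G$ with $p_G=p$ then has $H^1(G(-1))=0$. So it is globally generated, with $H^1(G)=0$ and $h^0(G)=d$.

Let $V=\mathbb C^d$. Let $Q$ be the closed subscheme of the Quot scheme that parametrizes $\mathcal B$-module quotients $V\otimes\mathcal B\to G$ with $p_G=p$. For a subspace $V'\subset V$, let $G_{V'}\subset G$ be the image of $V'\otimes\mathcal B$.

As the quotient and $V'$ vary, the images and kernels of the maps $V'\otimes\mathcal B\to G$ form bounded families. So only finitely many polynomials $p_{G_{V'}}$ occur. Moreover, for $l\gg0$ the scheme $Q$ embeds in a Grassmannian of quotients of $V\otimes H^0(\mathcal B(l))$, and the image of $V'\otimes H^0(\mathcal B(l))$ has dimension $p_{G_{V'}}(l)$. By (F3), for $l\gg0$ a point lies in $Q^{ss}$ exactly when
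$$\dim V'\cdot p\ \le\ d\cdot p_{G_{V'}}\qquad\text{for all }V'\subset V,\tag{10}$$
where polynomials are compared at large arguments.

**Step 3: condition (10) holds if and only if $G$ is semistable and $V\to H^0(G)$ is bijective.**

First, (10) forces $V\to H^0(G)$ to be injective: apply it to the kernel. If $r=0$, the claim follows, since $G$ is semistable, $h^0(G)=d$, and (10) reads $\dim V'\le h^0(G_{V'})$. So let $r>0$.

Assume (10). Let $G''$ be the HN quotient of $G$ of least slope, and let $V'=\ker(V\to H^0(G''))$. The leading coefficients in (10) give
$$\dim V'\le\mu_0\,r(G_{V'})\le\mu_0\,\big(r-r(G'')\big).$$
Hence $h^0(G'')\ge d-\dim V'\ge\mu_0\,r(G'')$. By (9), $\mu(G'')\ge\mu_0$. So $G$ is semistable, and the injection $V\to H^0(G)$ is bijective.

Conversely, let $G$ be semistable with $V=H^0(G)$. The HN factors of $G_{V'}$ have slopes at most $\mu_0$. Summing (9) over them gives
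$$\dim V'\le h^0(G_{V'})\le\mu_0\,r(G_{V'}).$$
If $\dim V'<\mu_0\,r(G_{V'})$, then (10) follows from the leading coefficients. Otherwise every HN factor has slope $\mu_0$. Then $p_{G_{V'}}$ is proportional to $p$, and (10) is an equality.

**Conclusion.** By Step 3 and cohomology and base change, $Q^{ss}$ parametrizes families in $\mathfrak N(p)$ together with a trivialization of their rank $d$ bundle of sections. Thus $\mathfrak N(p)\cong[Q^{ss}/\mathrm{GL}(V)]$, and (F3) gives its projective good moduli space. ∎

This completes the proof of the Theorem.
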